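\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Irr{\operatorname{Irr}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\GaL{\Gamma\mathrm{L}}
\def\ol{\overline}
\def\comp{\ol{\Delta}}
\def\NN{\mathcal{N}}

\title{Missing Edges in the Character Degree Graphs of Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The character degree graph of a finite group has as vertices the primes dividing an irreducible character degree, two of them being adjacent if their product divides a degree. For solvable groups we orient the complement of this graph by means of Frobenius actions, as has been done for prime graphs, and locate the ends of each edge in the Fitting series. This proves a conjecture of Lewis: if at most one vertex is adjacent to all the others, then the Fitting height is at most $4$. We also complete the classification of the degree graphs of solvable groups with five vertices, and we extend P\'alfy's exponential inequality, up to an additive term, from disconnected graphs to all solvable groups.
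\end{abstract}

\section{Introduction}

The subject of this paper is the character degree graph $\Delta(G)$ of a finite solvable group $G$. Its vertex set $\rho(G)$ consists of the primes dividing the degree of some irreducible character, and $p$ and $q$ are adjacent if $pq$ divides one such degree. Two questions have guided the study of this graph: which graphs occur, and what the graph says about the group. Lewis surveys both in \cite{Survey}. P\'alfy \cite{Palfy1} showed that the complement $\comp(G)$ has no triangles, and Akhlaghi, Casolo, Dolfi, Khedri, and Pacifici \cite{ACDKP} showed that it is bipartite.

Call a vertex \emph{complete} if it is adjacent to all other vertices. In 2000, Lewis determined which graphs restrict the Fitting height.

\begin{lemma}\cite{LewisFit}
Let $\Gamma$ be the degree graph of a solvable group. The solvable groups with degree graph $\Gamma$ have bounded Fitting height if and only if $\Gamma$ has at most one complete vertex.
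\end{lemma}

His bound grows with the number of vertices, and he conjectured that the true bound is $4$ (see \cite{Survey}). Moret\'o obtained an absolute bound, as reported in \cite{Survey}. Morresi Zuccari \cite{MZ1,MZ2} improved it and reached $4$ for graphs without complete vertices. To our knowledge the case of exactly one complete vertex has remained open. Our main result proves the conjecture in a stronger form.

\begin{theorem}\label{thm:A} (see Theorem \ref{thm:fitting} below)
Let $G$ be solvable. Every prime dividing $|G:F_3(G)|$ is a complete vertex of $\Delta(G)$, except possibly the prime $2$ when $G/F(G)\cong\GL(2,3)\times C$ with $(|C|,6)=1$. If $\Delta(G)$ has at most one complete vertex, then $G$ has Fitting height at most $4$.
\end{theorem}

The same analysis bears on the question of which graphs occur. Graphs have mostly been excluded one order or one family at a time; see \cite{BLL} and the recent paper \cite{BDHLRS}. In 2004, Lewis \cite{Lewis5} decided all graphs on five vertices but one, namely a path on four vertices together with a complete vertex. We show that this graph does not occur.

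\begin{theorem}\label{thm:B} (see Theorem \ref{thm:five} below)
Let $\Gamma$ be a graph with at most five vertices. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is the degree graph of a solvable group.
\item Each connected component of the complement of $\Gamma$ is a single vertex or a complete bipartite graph, and $\Gamma$ is not the disjoint union of two edges.
\end{enumerate}
\end{theorem}

P\'alfy \cite{Palfy2} proved that if $\Delta(G)$ has two components, of sizes $a\le b$, then $b\ge 2^a-1$. A bound of this kind holds whether or not $\Delta(G)$ is connected.

\begin{theorem}\label{thm:C} (see Theorem \ref{thm:exp} below)
Let $G$ be solvable. If a connected component of $\comp(G)$ has at least $a\ge1$ vertices on each side of its bipartition, then $|\rho(G)|\ge 2^a$.
\end{theorem}

Sections \ref{sec:nonnormal} and \ref{sec:normal} treat the two kinds of edges of $\comp(G)$ and prove Theorem \ref{thm:A}. Section \ref{sec:components} describes the components of $\comp(G)$, and Section \ref{sec:few} deduces Theorems \ref{thm:B} and \ref{thm:C}.

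Our approach has a parallel in the work of Edwards, Keller, Pesak, and Sellakumaran Latha \cite{EKPS} on prime graphs, which builds on the Frobenius digraph of \cite{GKLNS}. There one orients each edge of the complement according to the Frobenius action responsible for it, passes to a small subgroup that still involves the relevant primes, and uses fixed points in modules to rule out long directed paths. We define a similar orientation for character degrees. A loose analogue of their bound on directed paths is Proposition \ref{prop:tower}. The appearance of semilinear groups in this subject is not new: it goes back to P\'alfy and is central to \cite{ACDKP} and \cite{CDPS}. Section \ref{sec:nonnormal} overlaps with those papers. We give full proofs because we need to treat one arbitrary edge, with no assumption on the rest of the graph or on the Frattini subgroup.

We now fix notation. All groups are finite and solvable. From now on, \emph{edge} always means an edge of the complement $\comp(G)$, and two primes are \emph{joined} if they form an edge. We write $F=F(G)$ and $\Phi=\Phi(G)$, and $F_i(G)$ for the terms of the Fitting series. We put
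\[H=G/F,\qquad W=\Irr(F/\Phi).\]
By Gasch\"utz's theorem, $G/\Phi$ splits over $F/\Phi$, and $W$ is a faithful completely reducible $H$-module, possibly of mixed characteristic. Stabilizers are indicated by subscripts, as in $H_w$. The letters $P$ and $Q$ denote Sylow $p$- and $q$-subgroups, and $n_p$ is the $p$-part of $n$.

We use Clifford theory and coprime action as in \cite{Isaacs}. We also use It\^o's theorem: $p\notin\rho(G)$ if and only if $G$ has a normal abelian Sylow $p$-subgroup. The property of having no degree divisible by $pq$ passes to normal subgroups and to quotients.

\begin{definition}
The \emph{level} of a prime $x$ is the least $i\ge1$ such that $F_i(G)$ contains a Sylow $x$-subgroup of $G$. We write $V_x$ for the sum of the irreducible submodules of $W$ on which a Sylow $x$-subgroup acts nontrivially.
\end{definition}

Thus $x$ has level $1$ exactly when its Sylow subgroup is normal, and otherwise $V_x\ne0$.

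\section{Preliminaries}

We first record two known results.

\begin{lemma}\label{lem:clifford}
Let $N\unlhd G$ be a Hall subgroup or a complemented abelian subgroup, and let $\theta\in\Irr(N)$. If $p$ divides the degree of no irreducible character of $G$ over $\theta$, then the stabilizer of $\theta$ in $G/N$ contains a Sylow $p$-subgroup of $G/N$ as an abelian normal subgroup.
\end{lemma}

\begin{proof}
The character $\theta$ extends to its inertia group $I$. So the degrees over $\theta$ are the numbers $|G:I|\theta(1)\beta(1)$ with $\beta\in\Irr(I/N)$, and It\^o's theorem applies.
\end{proof}

Let a group $L$ act on an abelian group $V$. The pair $(L,V)$ \emph{satisfies $\NN_p$} if $p$ divides $|L:C_L(V)|$ and, for every $0\ne v\in V$, the stabilizer $L_v$ contains a Sylow $p$-subgroup of $L$ as a normal subgroup.

\begin{lemma}\label{lem:Np} (Zhang \cite{Zhang}, Casolo \cite{Casolo}; see also \cite[\S\S9--10]{MW})
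Let $L$ be solvable and let $(L,V)$ satisfy $\NN_p$. Then $V$ is an irreducible module of order $r^n$ for some prime $r$. Either $L/C_L(V)\le\GaL_1(r^n)$, or $p=3$, $|V|=9$, and $L/C_L(V)$ is $\SL(2,3)$ or $\GL(2,3)$.
\end{lemma}

We call these two cases \emph{regular} and \emph{exceptional}. In the regular case we identify $V$ with $\mathbb F_{r^n}$ and put $\ol L=L/C_L(V)$. We let $X$ be the cyclic group $\ol L\cap\mathbb F_{r^n}^\times$, which acts Frobeniusly on $V$. We also put $f=|\ol P|$ and $X_1=[X,\ol P]$.

\begin{lemma}\label{lem:arith}
In the regular case the following hold.
\begin{enumerate}
\item We have $p\nmid|X|$ and $f\mid n$. The group $\ol P$ is cyclic, with $|C_V(\ol P)|=r^{n/f}$ and normal closure $X_1\rtimes\ol P$. The number of Sylow $p$-subgroups of $L$ is
\[|X_1|=1+r^{n/f}+\dots+r^{n-n/f}\ge r^{n/2}+1.\]
If $p=2$, then $r=2$.
\item $C_{\ol L}(X_1)=X$.
\item If $p$ is odd and $g\in\ol P$ has order $p$, then $[X_1,g]$ preserves no nonzero $\mathbb F_r$-bilinear form on $V$ or on its dual.
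\item If $n_p\mid d\mid n$ and $(p,d)\ne(2,6)$, then $|X_1|$ has a prime divisor $t(d)$ modulo which $r$ has order $d$.
\item If $(L,V)$ satisfies $\NN_p$ for all $p$ in a set $A$, then $|X|$ has at least $2^{|A|}-1$ prime divisors, none of them in $A\cup\{r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $O_p(\ol L)$ fixes every vector, so it is trivial and $p\nmid|X|$. After rescaling, $\ol P$ fixes $1\in V$ and so consists of field automorphisms. The fixed spaces of the Sylow $p$-subgroups partition $V\setminus\{0\}$. Hence both $L$ and $\ol L$ have $(r^n-1)/(r^{n/f}-1)$ Sylow $p$-subgroups. As $X\ol P\unlhd\ol L$, this number is $|X:C_X(\ol P)|=|X_1|$. For $p=2$ it is odd and is a sum of an even number of powers of $r$, which forces $r=2$.

(2) The group $X_1$ is too large to lie in a proper subfield.

(3) Let $Y\le X_1$ be the group of elements of norm $1$ over the fixed field of $g$. A $g$-fixed element $y\in Y$ has $y^p=1$, so $y=1$. Thus $Y=[Y,g]\le[X_1,g]$. A generator $y$ of $Y$ has eigenvalues $y^{r^i}$ on $V$, and their inverses on the dual. If it preserves a nonzero form, then $y^{r^i+r^j}=1$ for some $i,j$. Then $|Y|$ divides $r^e+1$ for some $0\le e\le n/2$. But $|Y|=(r^n-1)/(r^{n/p}-1)>r^{n/2}+1$.

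(4) A primitive prime divisor of $r^d-1$ divides $r^n-1$ but not $r^{n/f}-1$, so it divides $|X_1|$. By Zsigmondy's theorem it exists unless $d=2$ and $r+1$ is a power of $2$, or $(r,d)=(2,6)$. If $d=2$, then $p=2$ and so $r=2$. If $(r,d)=(2,6)$, then $p=3$ and $n/f$ is even. This gives $|X_1|\equiv f\equiv0\pmod3$, contrary to (1).

(5) For each nonempty $A'\subseteq A$, apply (4) with $d=\prod_{p\in A'}n_p$ and the largest $p\in A'$.
\end{proof}

If $x$ has level at most $2$ and $T$ is a Sylow $x$-subgroup of $G$, we put
\[R_x=[O_{x'}(F),T].\]

\begin{lemma}\label{lem:Rx}
With this notation the following hold.
\begin{enumerate}
\item $R_x$ and $R_xT$ are normal in $G$, $R_x=[R_x,T]$, and $R_x\Phi/\Phi=[F/\Phi,T]$.
\item If $N\unlhd G$ and $R_x\le N\Phi$, then $R_x\le N$. In particular, primes $x,y$ of level $2$ have $V_x=V_y$ if and only if $R_x=R_y$.
\item Suppose that $T$ is abelian and that $\chi\in\Irr(G)$ lies over $\theta\in\Irr(R_x)$. Then $x\mid\chi(1)$ if and only if $\theta$ is not $T$-invariant.
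\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $TF=O_{x'}(F)\rtimes T$ is normal in $G$. Its Sylow $x$-subgroups generate $R_xT$, whose normal $x$-complement is $R_x$. The group $TF/F=O_x(H)$ centralizes the $x$-part of $F/\Phi$. This gives (1).

In (2), the Frattini argument gives $G=R_xN_G(T)=N\Phi N_G(T)$, so $G=NN_G(T)$. Hence $NT\unlhd G$, and the $x'$-group $R_x\le NT$ lies in $N$.

In (3), $R_xT$ has index prime to $x$, so we may replace $G$ by $R_xT$. If $\theta$ is invariant, it extends and $\chi(1)=\theta(1)$ is prime to $x$. Otherwise $x\mid\chi(1)$.
\end{proof}

Actions of the next kind were studied by Isaacs \cite{Isaacs89}. The dimension bound is the one known for semi-extraspecial groups \cite{Beisiegel}.

\begin{lemma}\label{lem:forms}
Let an $r'$-group $T$ act nontrivially on a nonabelian $r$-group $S$ and fix all its nonlinear irreducible characters. Let $M=S'/K\ne1$ be elementary abelian with $[S',S]\le K$. Put $\ol S=S/\Phi(S)$, and let $b:\ol S\times\ol S\to M$ be the commutator map.
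\begin{enumerate}
\item $T$ centralizes $S'$. Hence $[\ol S,T]$ and $C_{\ol S}(T)$ are orthogonal under $b$.
\item For $1\ne\lambda\in\Irr(M)$, the radical of $\lambda\circ b$ lies in $C_{\ol S}(T)$. Hence $\lambda\circ b$ is nondegenerate on $[\ol S,T]$, and $2\dim M\le\dim[\ol S,T]$.
\item If $S=[S,T]$, then $S'\le Z(S)$, and each nonprincipal character in $\Irr(S')$ lies under exactly one irreducible character of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ge2$, each nonprincipal linear character of $\gamma_i(S)/\gamma_{i+1}(S)$ is the unique constituent of the restriction of some nonlinear irreducible character of $S$. So $T$ centralizes these factors, and (1) follows.

Let $\theta\in\Irr(S)$ be nonlinear, $\mu$ linear, and $t\in T$. Then $\theta\mu=(\theta\mu)^t=\theta\mu^t$, so
\begin{equation}\label{eq:twist}
\theta\cdot\mu^{-1}\mu^t=\theta.
\end{equation}
Take $\theta$ over $\lambda$. An element $s$ mapping into the radical of $\lambda\circ b$ is central modulo $\ker\theta$, so $\theta(s)\ne0$. By \eqref{eq:twist}, $\mu(s)=\mu^t(s)$ for all $\mu$ and $t$. Thus the image of $s$ in $\ol S$ is fixed by $T$.

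Now view $\lambda$ as a linear functional on $M$. The Pfaffian of $\lambda\circ b$ on $[\ol S,T]$ is a form of degree $\frac12\dim[\ol S,T]$ in $\dim M$ variables with no nontrivial zero. The Chevalley--Warning theorem gives the bound in (2).

In (3), $S=[S,T]$ centralizes $S'$ by (1). The characters $\mu^{-1}\mu^t$ generate $\Irr(S/S')$. So by \eqref{eq:twist} every nonlinear $\theta$ vanishes off $S'$, and it is determined by the character of $S'$ under it.
\end{proof}

\section{Edges Between Primes with Nonnormal Sylow Subgroups}\label{sec:nonnormal}

In this section $p$ and $q$ are joined and both divide $|H|$. Applying Lemma \ref{lem:clifford} to $G/\Phi$, we obtain the following, and the same with $p$ and $q$ interchanged.
\begin{equation}\label{eq:star}
\parbox{0.82\textwidth}{If $w\in W$ and $q$ divides $|H:H_w|$, then $H_w$ contains a Sylow $p$-subgroup of $H$ as a normal subgroup.}
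\end{equation}
We first assume that $O_q(H)\ne1$. We then show that this assumption costs nothing.

\begin{lemma}\label{lem:edge}
Suppose that $O_q(H)\ne1$. Put $V=[W,O_q(H)]$ and $C=C_H(V)$. Then $(H,V)$ satisfies $\NN_p$, we have $V_p=V_q=V$, and $|C|$ is prime to $pq$. The normal closure in $H$ of a Sylow $p$-subgroup acts faithfully on $V$. Moreover:
\begin{enumerate}
\item In the regular case, $O_q(H)$ is a Sylow $q$-subgroup of $H$ and embeds in $X$.
\item In the exceptional case, $q=2$ and $H=H_0\times C$, where $H_0$ is $\SL(2,3)$ or $\GL(2,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P$ and $Q$ in $H$, and write $W=V\oplus U$ with $U=C_W(O_q(H))$. Let $0\ne v\in V$ and $u\in U$. Since $O_q(H)$ moves $v+u$, \eqref{eq:star} applies to $H_{v+u}=H_v\cap H_u$. Comparing with the case $u=0$, we see that $H_v$ has a unique Sylow $p$-subgroup and that it fixes every $u$. So $N=\langle P^H\rangle$ centralizes $U$ and is faithful on $V$, and $\NN_p$ holds. In particular $p\nmid|C|$.

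Now $N\times C\unlhd H$, and $p\in\rho(N)$ because $P$ is not normal. Hence $q\notin\rho(C)$, and a Sylow $q$-subgroup of $C$ lies in $O_q(H)\cap C=1$.

Consider the regular case. Identify $N'$ with $X_1$, and let $\mu$ be a faithful linear character of it. By Lemma \ref{lem:arith}(2), $H_\mu$ is the preimage of $X$. Its index is divisible by $p$, hence not by $q$. So $QC/C\le X$ and $QC\unlhd H$. If $Q$ acted nontrivially on $C$, it would move some $\gamma\in\Irr(C)$. The stabilizer of $\mu\times\gamma$ would then have index divisible by $pq$. Therefore $QC=Q\times C$ and $Q=O_q(H)$. In particular $Q$ centralizes $U$.

In the exceptional case $q=2$, $N\cong\SL(2,3)$, and $|H:N\times C|\le2$. Let $\psi\in\Irr(N)$ have degree $3$. Every character $\psi\times\gamma$ with $\gamma\in\Irr(C)$ must be $H$-invariant. So $Q$ centralizes $C$, and $H=NQ\times C$. If $Q$ moved some $u\in U$, then $H_u$ would have even index and would contain $N$, contrary to \eqref{eq:star}. So $Q$ centralizes $U$ here as well.
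\end{proof}

We call the edge regular or exceptional according to the case that occurs. Next we lift this information from $G/\Phi$ to $G$.

\begin{lemma}\label{lem:lift}
In the regular case of Lemma \ref{lem:edge}, let $|V|=r^n$, take $P$ and $Q$ in $G$, and put $R=R_q$.
\begin{enumerate}
\item $R$ is an $r$-group, $R/\Phi(R)$ is a chief factor of $G$ dual to $V$, and $(G/R,V)$ satisfies $\NN_p$.
\item The normal closure of $P$ in $G/RO_p(G)$ acts faithfully on $V$, as $X_1\rtimes\ol P$. If $p\ne r$, then $[O_r(G),P]\le R$.
\item $Q$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $R\Phi/\Phi$ is dual to $V$, so $R\le O_r(G)$ by Lemma \ref{lem:Rx}(2). As $R=[R,Q]$, the group $Q$ has no nontrivial fixed point on $R/\Phi(R)$. Hence the image of $N_G(Q)$ complements $R/\Phi(R)$ in $G/\Phi(R)$. Also, every character over a nonprincipal element of $\Irr(R/\Phi(R))$ has degree divisible by $q$. By Lemma \ref{lem:clifford}, $G/R$ satisfies $\NN_p$ on $\Irr(R/\Phi(R))$. So this module is irreducible, and (1) follows.

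Let $D=C_G(V)$. Since $p\nmid|C|$, we have $P\cap D=O_p(G)$. By $\NN_p$, the group $D$ normalizes $PR$. Hence $[D,P]\le PR\cap D=RO_p(G)$, which gives the last claim in (2).

For the rest we work modulo $RO_p(G)$. Then $D$ is a $p'$-group centralized by $P$. Let $K$ be the preimage of $X$, and put $A=[K,P]$. The normal subgroup $C_G(D)$ contains $P$ and hence $A$. So $A$ is central-by-cyclic and thus abelian. By coprime action $C_A(P)=1$, so $A\cap D=1$ and $A\cong X_1$. Since $KP\unlhd G$, the normal closure of $P$ is $AP$. This proves (2).

Finally, $[A,K]\le A\cap D=1$, so $KP=AP\times C_K(P)$. As $p\in\rho(AP)$, the Sylow $q$-subgroup of $C_K(P)$ is abelian. Since $Q$ embeds in $K=A\times C_K(P)$, we obtain (3).
\end{proof}

\begin{proposition}\label{prop:tower}
If $p$ and $q$ are joined and both divide $|H|$, then $O_p(H)\ne1$ or $O_q(H)\ne1$.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample of least order. Then $\Phi=1$ and $G=F\rtimes H$. The order of $F(H)$ is prime to $pq$, so $p$ and $q$ divide $|H:F(H)|$ and are joined in $\comp(H)$. By minimality we may assume that $O_q(H/F(H))\ne1$.

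Apply Lemma \ref{lem:edge} to the group $H$. The resulting module $V$ has order $r^n$, where $r$ divides $|F(H)|$ and so $r\ne p$. Hence we are in the regular case, $p$ is odd, and $n\ge p\ge3$. Let $R\le F(H)$ be given by Lemma \ref{lem:lift}, and take $P$ and $Q$ in $H$. Note that $O_p(H)=O_q(H)=1$.

Let $P_0\le P$ have order $p$, and put $H_1=\langle P_0^H\rangle RQ\unlhd H$. Then $F\rtimes H_1$ is a counterexample, so $H_1=H$. By Lemma \ref{lem:lift}(2), $|P|=p$, and $H/R$ is generated by $P$ and the normal cyclic subgroups $X_1$ and $QR/R$. These are faithful on $V$, so we may write
\[H=R\rtimes(X\rtimes P),\qquad X=X_1Q,\]
with $X\rtimes P$ faithful on $R/\Phi(R)$. A normal subgroup of $H$ not containing $R$ centralizes $R/\Phi(R)$, and so lies in $\Phi(R)$. Thus any irreducible submodule of $W$ on which $R$ acts nontrivially yields a counterexample. So $W$ is irreducible, of characteristic different from $r$.

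Suppose that $W$ is primitive. Then every characteristic abelian subgroup of $R$ is cyclic. By P.~Hall's theorem \cite[III.13.10]{Huppert}, $R$ is nonabelian with $R'$ cyclic. Commutation gives a nonzero form on $R/\Phi(R)$ with values in $R'/\Phi(R')$. This form is preserved by $X_1\le H'$, contrary to Lemma \ref{lem:arith}(3).

Hence $W=W_1\oplus\dots\oplus W_k$ with $k>1$, and $H$ induces a primitive permutation group $\ol H$ on the summands. If $R$ fixes each summand, then $\ol H$ is a quotient of $X\rtimes P$. It is then $C_p$, $C_q$, or a Frobenius group $C_t\rtimes C_p$ with $t$ prime. Otherwise $\ol H=H/\Phi(R)$ and $k=r^n$. Observe that $H_w$ stabilizes the support of $w$. So no set of summands has a stabilizer of index divisible by $pq$. Below, $w_i$ denotes a nonzero vector of $W_i$.
\begin{enumerate}
\item \underline{$\ol H$ has prime order.} Write $\{p,q\}=\{k,y\}$, and let $L$ be the kernel of the action on the summands. By \eqref{eq:star}, each $L_{w_1}=H_{w_1}$ contains a Sylow $y$-subgroup of $L$ as a normal subgroup. So $R_0=C_R(W_1)$ normalizes, and hence centralizes, every Sylow $y$-subgroup of $L$. The subgroup they generate contains $Q$ or $X_1$, and neither has a nontrivial fixed point on $R/\Phi(R)$. Hence $R_0\le\Phi(R)$. That subgroup also contains $R$, so $(L,W_1)$ satisfies $\NN_y$. By Lemma \ref{lem:Np}, $R/R_0$ is metacyclic. This contradicts $n\ge3$.

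\item \underline{$\ol H=C_t\rtimes C_p$.} Here $k=t\ge7$ is odd, and subsets of size $2$ or $t-2$ have trivial stabilizer in $\ol H$. So $t\ne q$, and $RQ$ fixes every summand. By \eqref{eq:star}, the stabilizer of $w_1+w_2$ has a unique Sylow $q$-subgroup $Q_1$. For any $w_3,\dots,w_{t-2}$, the vector $w_1+\dots+w_{t-2}$ is fixed by a Sylow $q$-subgroup of $H$. That subgroup fixes each component, so it is $Q_1$. Thus $Q_1$ centralizes $W_3$, and so does its normal closure in $RQ$, which is $RQ$. This is impossible, as $C_W(R)=0$.

\item \underline{$k=r^n$.} By Gluck's theorem \cite{Gluck}, a solvable primitive group of degree at least $10$ has a subset with trivial stabilizer. So $k=8$, $p=3$, $q=7$, and $\ol H=2^3\rtimes(C_7\rtimes C_3)$. We may assume that $P$ induces $\langle(3\,4\,5)(6\,7\,8)\rangle$. The stabilizers in $\ol H$ of $\{1,2\}$ and of $\{1,\dots,5\}$ have order prime to $7$. The latter is the image of $P$, since no nontrivial translation stabilizes a set of odd size.

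By \eqref{eq:star}, the stabilizer of $w_1+w_2$ has a unique Sylow $3$-subgroup $P_1$. For any $w_3,w_4,w_5$, some Sylow $3$-subgroup fixes $w_1+\dots+w_5$. It fixes $w_1$ and $w_2$, so it is $P_1$. Hence one element of $P_1$ maps a given $w_3$ to every nonzero vector of $W_4$. But $W$ has odd characteristic, so $|W_4|\ge3$.
\end{enumerate}
Each case is contradictory, and the proof is complete.
\end{proof}

\section{Edges at a Normal Sylow Subgroup and the Fitting Height}\label{sec:normal}

We now turn to edges with an end $r$ of level $1$. The Sylow $r$-subgroup $S$ is then normal and nonabelian. We write $G=S\rtimes L$ and fix a chief factor $M=S'/K$ of $G$.

\begin{lemma}\label{lem:normal}
Let $x$ be joined to $r$, and let $T$ be a Sylow $x$-subgroup of $L$. Then $T$ is abelian, $V_x$ is a nontrivial $r$-group, and one of the following holds:
\begin{enumerate}
\item $x$ has level $2$, $T\unlhd L$, and $T$ fixes every nonlinear irreducible character of $S$.
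\item $x$ has level $3$, and $(L,\Irr(M))$ satisfies $\NN_x$ and is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta\in\Irr(S)$ be nonlinear. By Lemma \ref{lem:clifford}, $L_\theta$ contains a conjugate of $T$ as an abelian normal subgroup. Since $O_{r'}(F)\le L_\theta$, it follows that $T$ centralizes $O_{r'}(F)$. As $x$ is a vertex, $T$ is not normal in $G$. So $V_x$ is a nontrivial $r$-group. If $T\unlhd L$, then (1) holds. Assume that $T$ is not normal in $L$.

Let $1\ne\lambda\in\Irr(M)$. By \cite[Theorem 13.28]{Isaacs}, some $\theta\in\Irr(S)$ over $\lambda$ is $L_\lambda$-invariant. It is nonlinear, and $L_\theta=L_\lambda$. So $L_\lambda$ has a unique Sylow $x$-subgroup, which is conjugate to $T$. In particular $T$ does not centralize $M$, and $\NN_x$ holds. The pair is regular because $x\ne r$. The image of $T$ in $G/C_G(M)$ is not normal, so $x$ has level at least $3$.

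Let $C=C_L(M)$ and $E=\langle T^L\rangle$. Since $C$ normalizes $T$, we have $[C,T]\le C\cap T=O_x(C)$. So $E$ centralizes both $C/O_x(C)$ and $O_x(C)$, and $E\cap C\le Z_2(E)$. As $E/(E\cap C)$ is metacyclic, $E$ has Fitting height at most $2$. Hence $T\le F_3(G)$.
\end{proof}

We have now met every kind of edge. An exceptional edge $\{2,3\}$ is a whole component of $\comp(G)$. Indeed, $V_2=V_3=V$ is a $3$-group on which no other prime acts nontrivially, and $3$ does not have level $1$. So Lemmas \ref{lem:edge} and \ref{lem:normal} allow no further edge at $2$ or $3$. All other edges join vertices of different levels, which leads to the following definition.

\begin{definition}
The \emph{Frobenius digraph} of the degrees of $G$ is obtained from $\comp(G)$ by directing each edge from the higher level to the lower, and an exceptional edge from $3$ to $2$. An \emph{upper edge} is an edge with no end of level $1$. Its \emph{module} is the module $V$ of Lemma \ref{lem:edge}.
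\end{definition}

A regular upper edge $p\to q$ runs from level $3$ to level $2$, and $Q$ induces a Frobenius action on its module. Table \ref{table:1} lists all the types.

\begin{theorem}\label{thm:fitting}
Every prime dividing $|G:F_3(G)|$ is a complete vertex of $\Delta(G)$, except possibly $2$ when $H\cong\GL(2,3)\times C$ with $(|C|,6)=1$. If $\Delta(G)$ has at most one complete vertex, then $G$ has Fitting height at most $4$.
\end{theorem}

\begin{proof}
Such a prime is a vertex by It\^o's theorem. If it is not complete, it lies on an edge. For an edge with an end of level $1$, both ends have level at most $3$ by Lemma \ref{lem:normal}.

For an upper edge $p\to q$, Proposition \ref{prop:tower} allows us to use Lemma \ref{lem:edge}. The normal closure of a Sylow $p$-subgroup of $H$ is metacyclic or $\SL(2,3)$, so $p$ has level $3$. The prime $q$ has level $2$ unless $H_0=\GL(2,3)$. This proves the first statement.

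Suppose that at most one vertex is complete. Then $G/F_3(G)\cong H/F_2(H)$ has prime power order, or it is $C_2\times C/F_2(C)$ with $C/F_2(C)$ of prime power order. In both cases it is nilpotent.
\end{proof}

\begin{example}
The group $\mathbb F_3^2\rtimes\GL(2,3)$ has Fitting height $4$ and degrees $1,2,3,4,8,16$. Its graph has no complete vertex. Its direct product with a nonabelian $5$-group has exactly one. So the bound is sharp in both cases.
\end{example}

\section{Components of the Frobenius Digraph}\label{sec:components}

We begin with a condition under which two vertices of level $2$ cannot be told apart.

\begin{lemma}\label{lem:twins}
Let $p\to q$ be a regular upper edge, and let $R=R_q$. Let $x$ be a prime of level $2$ with $R_x=R$. Suppose that a Sylow $x$-subgroup $T$ is abelian and fixes every nonlinear irreducible character of $R$. Then $x$ and $q$ divide the degrees of the same irreducible characters of $G$.
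\end{lemma}

\begin{proof}
Neither $T$ nor $Q$ fixes a nonprincipal linear character of $R$. By Lemmas \ref{lem:Rx}(3) and \ref{lem:lift}(3), it suffices to show that $Q$ fixes every nonlinear one. We may assume that $R$ is nonabelian. By Lemma \ref{lem:forms}(3), $R'\le Z(R)$, and the nonlinear irreducible characters of $R$ correspond naturally to the nonprincipal characters of $R'$. So it suffices to show that $Q$ centralizes $R'$.

Suppose that it does not. Then $G$ has a chief factor $M_0=R'/K_0$ on which $Q$ has no nontrivial fixed point. Let $1\ne\lambda\in\Irr(M_0)$, and let $\theta\in\Irr(R)$ lie over $\lambda$. Every irreducible character of $G$ over $\theta$ has degree divisible by $q$, and hence not by $p$. In particular $p\ne r$.

By Lemma \ref{lem:lift}(2), $R$ is a Hall subgroup of $E=\langle P^G\rangle R$. By Lemma \ref{lem:clifford}, $\lambda$ is fixed by exactly one Sylow $p$-subgroup of $E/R$. There are $|X_1|$ of these, all conjugate, so $|M_0|>|X_1|>r^{n/2}$. This contradicts Lemma \ref{lem:forms}(2).
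\end{proof}

In the next lemma, $r$ is a vertex of level $1$, and $S$, $L$, $M$ are as in Section \ref{sec:normal}. Put $m=\dim M$, and take Sylow $r'$-subgroups inside $L$. Suppose that an end of the upper edge $p\to q$ is joined to $r$. By Lemma \ref{lem:normal}, the module $V$ has characteristic $r$. So the edge is regular, and $p$ is odd since $p\ne r$. By Lemma \ref{lem:lift}(2), the group $X_1\rtimes\ol P$ acts on $M$.

\begin{lemma}\label{lem:link}
In this situation the following hold.
\begin{enumerate}
\item If $p$ is joined to $r$, then $m=n$ and no vertex of level $2$ is joined to $r$.
\item If $q$ is joined to $r$, then $n$ is even and $m\le n/2$. For $g\in\ol P$ of order $p$, the group $[X_1,g]$ acts nontrivially on $M$. Every vertex $x$ of level $2$ joined to $r$ has $R_x=R_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b:\ol S\times\ol S\to M$ be the commutator map, and let $\ol R$ be the image of $R=R_q$ in $\ol S=S/\Phi(S)$. Then $\ol S=\ol R\oplus U$, where $\ol R=[\ol S,Q]$ is dual to $V$ and $U=C_{\ol S}(Q)$. By Lemma \ref{lem:lift}(2), $N=\langle P^L\rangle$ centralizes $U$. Since $M$ is irreducible, $b(U,U)$ is trivial whenever $N$ acts nontrivially on $M$.

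(1) Here $L$ satisfies $\NN_p$ on both $V$ and $\Irr(M)$. Lemma \ref{lem:arith}(1) gives two base $r$ expansions of the number of its Sylow $p$-subgroups. Comparing them yields $m=n$.

Suppose that a vertex $x$ of level $2$ is joined to $r$. Let $T\unlhd L$ be its Sylow subgroup, and put $B=[\ol S,T]$. Then $B=(B\cap\ol R)\oplus(B\cap U)$. Choose $1\ne\lambda\in\Irr(M)$ fixed by $P$. The $P$-invariant form $\lambda\circ b$ is nondegenerate on $B$ by Lemma \ref{lem:forms}(2). So it is nondegenerate on
\[C_B(P)=C_{B\cap\ol R}(P)\oplus(B\cap U).\]
As $B\cap U$ is totally isotropic, its dimension is at most $\dim C_{\ol R}(P)=n/f$. Lemma \ref{lem:forms}(2) now gives $2n=2m\le\dim B\le n+n/f$, which is absurd.

(2) Apply Lemma \ref{lem:forms} with $Q$ as the acting group. For $\lambda\ne1$, the alternating form $\lambda\circ b$ is nondegenerate on $\ol R$. So $n$ is even and $2m\le n$. By Lemma \ref{lem:arith}(3), $[X_1,g]$ acts nontrivially on $M$.

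Therefore $U$ is orthogonal to itself as well as to $\ol R$, and so it lies in the radical of $\lambda\circ b$. Let $T$ be a Sylow subgroup for $x$. By Lemma \ref{lem:forms}(2), $T$ centralizes $U$. Thus $V_x=V$, and $R_x=R$ by Lemma \ref{lem:Rx}(2).
\end{proof}

We can now describe the components. A \emph{star} is a graph $K_{1,k}$ with $k\ge0$.

\begin{proposition}\label{prop:comp}
Let $\mathcal C$ be a connected component of $\comp(G)$ that is not a star. Then $\mathcal C$ has upper edges, and they are all regular with the same module $V$, of order $r^n$. Let $B$ be the set of vertices of level $2$ in $\mathcal C$. One of the following holds.
\begin{enumerate}
\item[(I)] No vertex of $\mathcal C$ has level $1$. The sides of $\mathcal C$ are $A$ and $B$, and $(H,V)$ satisfies $\NN_p$ for all $p\in A$.
\item[(II)] The prime $r$ has level $1$ and lies in $\mathcal C$, and $n$ is even. The sides are $A\cup\{r\}$ and $B\cup B'$. The set $A$ is nonempty, and $(H,V)$ satisfies $\NN_p$ for all $p\in A$. Every vertex of $B$ is joined to every vertex of $A\cup\{r\}$. The vertices of $B'$ have level $3$ and are joined only to $r$.
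\item[(III)] The prime $r$ has level $1$ and lies in $\mathcal C$, and $|M|=|V|$. The sides are $A$ and $B\cup\{r\}$. For each $p\in A$, the condition $\NN_p$ holds on $V$ or on $\Irr(M)$, and for some $p\in A$ it holds on both.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\mathcal C$ is not a star, it has no exceptional edge. The module $V_x$ is constant along upper edges. If $x$ is joined to a vertex $r$ of level $1$, then $V_x$ is a nontrivial $r$-group. So $\mathcal C$ has at most one vertex of level $1$. If it has none, then (I) holds.

Let $r\in\mathcal C$ have level $1$. As $\mathcal C$ is connected and not a star, some end of an upper edge $p\to q$ is joined to $r$. Moreover, every upper edge is linked by a path of upper edges to a vertex joined to $r$.

Suppose first that the edge can be chosen with $q$ joined to $r$. By Lemma \ref{lem:link}(1), no vertex of level $3$ joined to $r$ lies on an upper edge. These vertices form $B'$, and the other vertices of level $3$ form $A$. By Lemma \ref{lem:link}(2), all vertices of level $2$ joined to $r$ have module $V$. Hence so do all upper edges.

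Let $x\in B$ be joined to $r$. A character of $G$ over a nonlinear character of $R_q$ has degree divisible by $r$, and so not by $x$. By Lemma \ref{lem:Rx}(3), $x$ satisfies the hypothesis of Lemma \ref{lem:twins} for every upper edge of $\mathcal C$. So all members of $B$ divide the same degrees, and (II) holds.

Otherwise $p$ is joined to $r$. By Lemma \ref{lem:link}(1), $|M|=|V|$ and all vertices joined to $r$ have level $3$. By Lemma \ref{lem:normal}, we obtain (III) once we know that $V$ is unique.

Suppose that $p'$ is joined to $r$ and lies on an upper edge with module $V'\ne V$. Let $N$ and $N'$ be the normal closures in $H$ of Sylow subgroups for $p$ and $p'$. Then $N$ centralizes $V'$, while $N'$ is faithful on $V'$. So $N\cap N'=1$, and the two groups commute. Now apply Lemma \ref{lem:arith} to $\Irr(M)$, on which $\NN_p$ and $\NN_{p'}$ both hold. By (2), the image of $N'$ lies in the group of scalars, whose order is prime to $p'$ by (1). This contradicts $\NN_{p'}$.
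\end{proof}

\section{P\'alfy's Inequality and Graphs with Five Vertices}\label{sec:few}

Both remaining theorems come from counting the primes $t(d)$ of Lemma \ref{lem:arith}(4). These primes act nontrivially on a chief factor of $G$. So they divide $|H|$ and are vertices.

\begin{theorem}\label{thm:exp}
If a connected component of $\comp(G)$ has at least $a\ge1$ vertices on each side, then $|\rho(G)|\ge2^a$.
\end{theorem}

\begin{proof}
This is clear for a star, so we go through the cases of Proposition \ref{prop:comp}. For a nonempty set $A'\subseteq A$, put $d(A')=\prod_{p\in A'}n_p$.

In case (I), Lemma \ref{lem:arith}(5) gives $|\rho(G)|\ge 2^{|A|}-1+|A|\ge2^a$.

In cases (II) and (III), the members of $A$ differ from $r$ and so are odd. In case (II), the primes $t(d(A'))$ and $t(2d(A'))$ are distinct and lie outside $A\cup\{r\}$. Hence
\[|\rho(G)|\ge 2(2^{|A|}-1)+|A|+1\ge2^{|A|+1}\ge2^a.\]
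In case (III), each $t(d(A'))$ is supplied by $V$ or by $\Irr(M)$, both of order $r^n$. Together with $r$, these primes give $2^{|A|}\ge 2^a$ vertices.
\end{proof}

We need one example before the classification. Its graph was already shown to occur by Lewis \cite{Lewis5}.

\begin{example}\label{ex:bowtie}
Let $S$ consist of the pairs $(a,c)\in\mathbb F_{1024}^2$ with $c+c^{32}=a^{33}$, with product
\[(a,c)(a',c')=(a+a',\,c+c'+a^{32}a').\]
Let $u\in\mathbb F_{1024}^\times$ act by $(a,c)\mapsto(ua,u^{33}c)$, and let the Galois group act on coordinates. Put $G=S\rtimes\GaL_1(2^{10})$.

The degrees of $G/S'$ are $1,2,5,10$ and $1023=3\cdot11\cdot31$. The group $S$ has $31$ nonlinear irreducible characters, all of degree $32$. They form one orbit, with stabilizer $C_{33}\rtimes C_{10}$. The degrees over them are therefore $31\cdot32\cdot e$ with $e\mid10$, and $e=10$ occurs. So $\comp(G)$ consists of a $K_{2,2}$ with sides $\{2,5\}$ and $\{3,11\}$, together with the isolated vertex $31$.
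\end{example}

\begin{theorem}\label{thm:five}
Let $\Gamma$ be a graph with at most five vertices. The following are equivalent:
\begin{enumerate}
\item $\Gamma\cong\Delta(G)$ for some solvable group $G$.
\item Each connected component of the complement of $\Gamma$ is a single vertex or a complete bipartite graph, and $\Gamma$ is not the disjoint union of two edges.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). P\'alfy's inequality \cite{Palfy2} excludes the disjoint union of two edges. Let $\mathcal C$ be a component of $\comp(G)$ that is not a star, and apply Proposition \ref{prop:comp}. By Lemma \ref{lem:arith}(5), two primes satisfying $\NN$ on the same module of characteristic $r$ give five vertices. They give six if $r$ is a vertex different from both. In case (III) we have $|A|\ge2$, so this case cannot occur.

In case (I), also $|A|\ge2$. So either $r$ is not a vertex, or $r\in A$. If $r$ is not a vertex, choose any $x\in B$; then $R_x$ is abelian. If $r\in A$, choose $x\in B$ joined to $r$ and use Lemma \ref{lem:Rx}(3). Either way, a Sylow $x$-subgroup fixes every nonlinear irreducible character of $R_x$. By Lemma \ref{lem:twins}, all members of $B$ divide the same degrees. So $\mathcal C$ is complete bipartite.

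In case (II), it suffices to show that $B'$ is empty. Suppose that $x\in B'$, and let $p\in A$. Both primes are odd, and $\NN_x$ holds on $\Irr(M)$. Let $X_M$ be the corresponding group of scalars. By Lemmas \ref{lem:arith}(1) and \ref{lem:link}(2), we have $x\le m\le n/2$.

We claim that $p\nmid|X_M|$. Otherwise the group induced on $M$ has a nontrivial normal $p$-subgroup. This subgroup lies in the image of the cyclic group $\ol P$, so it contains the image of an element $g\in\ol P$ of order $p$. Then $[X_1,g]$ centralizes $M$, contrary to Lemma \ref{lem:link}(2).

Hence the prime divisor $t(m_x)$ of $|X_M|$ differs from $p$, $x$, and $r$. The prime divisors $t(n)$ and $t(n/2)$ of $|X_1|$ differ from $p$ and $r$, and they exceed $n/2\ge x$. The numbers $m_x$, $n/2$, $n$ are distinct, since $p$ divides $n/2$ but not $m_x$. We have found six vertices, a contradiction. Thus (2) holds.

Now assume (2). If $G_1$ and $G_2$ have coprime orders, then $\comp(G_1\times G_2)$ is the disjoint union of $\comp(G_1)$ and $\comp(G_2)$. A nonabelian group of prime power order gives a single vertex.

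For $K_{1,k}$ with $k\ge1$, let $e$ be a product of $k$ distinct odd primes. By Dirichlet's theorem, choose a prime $r\equiv1\pmod e$. Let $C_e$ act on the extraspecial group of order $r^3$ and exponent $r$, faithfully with mutually inverse eigenvalues on the Frattini quotient and trivially on the center. The semidirect product has degrees $1$, $e$, $r$. All these primes can be taken arbitrarily large, so every disjoint union of stars occurs.

Two complements remain. The group $\mathbb F_{2^{15}}\rtimes\GaL_1(2^{15})$ has degrees $1,3,5,15$ and $7\cdot31\cdot151$, and so gives $K_{2,3}$. Example \ref{ex:bowtie} gives $K_{2,2}$ with an isolated vertex.
\end{proof}

The complement of the graph left open in \cite{Lewis5} is a path on four vertices together with an isolated vertex. That path is not complete bipartite, so the graph does not occur.

\section{Outlook}

Theorem \ref{thm:five} does not extend to six vertices. Lewis's graph of diameter $3$ \cite{Lewis3} has a connected complement that is not complete bipartite. We do not know which components of this kind occur. Our proofs suggest that the answer depends on the possible nonabelian groups $R$ in Lemma \ref{lem:lift}, and the undecided graphs of \cite{BLL} are the natural first test.

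By Theorem \ref{thm:exp}, at most $2^{O(N\log N)}$ graphs on $N$ labeled vertices are degree graphs of solvable groups. By comparison, at least $2^{\lfloor N^2/4\rfloor}$ have a bipartite complement. This is very different from the situation for prime graphs, where the coloring and triangle conditions of \cite{GKLNS} are also sufficient. It would be interesting to know whether $2^a$ can be replaced by $2^a+a-1$, which is P\'alfy's bound in the disconnected case, for all $a\ge3$.

\section{Appendix}

\begin{table}[h!]
\begin{tabular}{|c||c|c|c|}
\hline
Edge & Levels & Structure & Lemma\\ \hline\hline
$p\to q$ & $3\to2$ & $\NN_p$ on $V$; $Q$ induces a Frobenius action & \ref{lem:edge}(1)\\
$3\to2$ & $3\to2$ or $4$ & $|V|=9$; a whole component & \ref{lem:edge}(2)\\
$x\to r$ & $2\to1$ & nonlinear characters of $S$ are $T$-invariant & \ref{lem:normal}(1)\\
$x\to r$ & $3\to1$ & $\NN_x$ on $\Irr(M)$ & \ref{lem:normal}(2)\\
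\hline
\end{tabular}
\caption{The edges of the Frobenius digraph of the degrees of a solvable group.}
\label{table:1}
\end{table}

\begin{thebibliography}{99}

\bibitem{ACDKP} Z. Akhlaghi, C. Casolo, S. Dolfi, K. Khedri, and E. Pacifici, On the character degree graph of solvable groups, Proc. Amer. Math. Soc. 146 (2018), 1505--1513.

\bibitem{Beisiegel} B. Beisiegel, Semi-extraspezielle $p$-Gruppen, Math. Z. 156 (1977), 247--254.

\bibitem{BDHLRS} M. W. Bissler, T. Debowski, T. F. Hoelker, J. Laubacher, L. Ravaglia, and G. Sivanesan, On prime character degree graphs occurring within a family of graphs (iii), arXiv:2606.05331.

\bibitem{BLL} M. W. Bissler, J. Laubacher, and M. L. Lewis, Classifying character degree graphs with six vertices, Beitr. Algebra Geom. 60 (2019), 499--511.

\bibitem{Casolo} C. Casolo, Some linear actions of finite groups with $q'$-orbits, J. Group Theory 13 (2010), 503--534.

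\bibitem{CDPS} C. Casolo, S. Dolfi, E. Pacifici, and L. Sanus, Groups whose character degree graph has diameter three, Israel J. Math. 215 (2016), 523--558.

\bibitem{EKPS} T. J. Edwards, T. M. Keller, R. M. Pesak, and K. Sellakumaran Latha, The prime graphs of groups with arithmetically small composition factors, arXiv preprint, 2022.

\bibitem{Gluck} D. Gluck, Trivial set-stabilizers in finite permutation groups, Canad. J. Math. 35 (1983), 59--67.

\bibitem{GKLNS} A. Gruber, T. M. Keller, M. L. Lewis, K. Naughton, and B. Strasser, A characterization of the prime graphs of solvable groups, J. Algebra 442 (2015), 397--422.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Isaacs89} I. M. Isaacs, Coprime group actions fixing all nonlinear irreducible characters, Canad. J. Math. 41 (1989), 68--82.

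\bibitem{LewisFit} M. L. Lewis, Fitting heights and the character degree graph, Arch. Math. 75 (2000), 338--341.

\bibitem{Lewis3} M. L. Lewis, A solvable group whose character degree graph has diameter $3$, Proc. Amer. Math. Soc. 130 (2002), 625--630.

\bibitem{Lewis5} M. L. Lewis, Classifying character degree graphs with $5$ vertices, in \emph{Finite Groups 2003}, de Gruyter, 2004, 247--265.

\bibitem{Survey} M. L. Lewis, An overview of graphs associated with character degrees and conjugacy class sizes in finite groups, Rocky Mountain J. Math. 38 (2008), 175--211.

\bibitem{MW} O. Manz and T. R. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, 1993.

\bibitem{MZ1} C. P. Morresi Zuccari, Character degree graphs with no complete vertices, J. Algebra 353 (2012), 22--30.

\bibitem{MZ2} C. P. Morresi Zuccari, Fitting height and diameter of character degree graphs, Comm. Algebra 41 (2013).

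\bibitem{Palfy1} P. P. P\'alfy, On the character degree graph of solvable groups I: three primes, Period. Math. Hungar. 36 (1998), 61--65.

\bibitem{Palfy2} P. P. P\'alfy, On the character degree graph of solvable groups II: disconnected graphs, Studia Sci. Math. Hungar. 38 (2001), 339--355.

\bibitem{Zhang} J. Zhang, A note on character degrees of finite solvable groups, Comm. Algebra 28 (2000), 4249--4258.

\end{thebibliography}

\end{document}
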